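\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A convex curve with many rational points of every denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bounded, strictly convex $C^2$ curve that contains at least $\sqrt{\log n}/(\log\log n)^4$ points of $\frac1n\Z^2$ for every large $n$. This answers a question of Petrov, for which Gravin, Petrov, Robins and Shiryaev had solved an analogue with Poisson processes in place of lattices. For their Poisson model we also find exactly which rates of growth are possible. The threshold is $\sqrt{\log n}$, up to a power of $\log\log n$. The same argument proves their conjecture that, almost surely, every convex curve contains $o(d^{2/3})$ points of the $d$-th Poisson lattice.
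\end{abstract}

\section{Introduction}

The subject of this paper is the following problem of Petrov \cite{P2}; see also \cite[Problem 1]{GPRS}.

\begin{problem}\label{pr:main}
Can a bounded strictly convex plane curve $\gamma$ satisfy $|\gamma\cap\frac1n\Z^2|\to\infty$ as $n\to\infty$?
\end{problem}

For any bounded strictly convex curve, this number of points is $O(n^{2/3})$ by a theorem of Jarn\'\i k \cite{J}, and $o(n^{2/3})$ by a theorem of Petrov \cite{P1}. These bounds are nearly attained along sparse sequences of denominators \cite{Pl,P1}. Much less is possible for all denominators at once: by \cite{P2},
\begin{equation}\label{eq:petrov}
\liminf_{n\to\infty}\frac{|\gamma\cap\frac1n\Z^2|}{\log n}<\infty .
\end{equation}

Gravin, Petrov, Robins and Shiryaev \cite{GPRS} studied a random version of the problem. They replaced the rational points of exact denominator $d$ by a Poisson process $M_d$ of intensity $w_d=d^2\prod_{p\mid d}(1-p^{-2})$, independently for different $d$. Their main theorem says that almost surely some bounded strictly convex curve has $|\gamma\cap M_q|\to\infty$ along the prime powers $q$. For the lattice itself, they noted that algebraic examples point towards a negative answer. We show that the answer is positive.

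\begin{theorem}\label{tm:main}
There is a function $F\in C^2[0,1]$ with $1\le F''\le3$ whose graph $\gamma$ satisfies
$$
\left|\gamma\cap\frac1n\Z^2\right|\ \ge\ \frac{\sqrt{\log n}}{(\log\log n)^4}
$$
for all sufficiently large $n$.
\end{theorem}

In the Poisson model the exponent $1/2$ is the right one, and there is an exact criterion.

\begin{theorem}\label{tm:poisson}
Let $f\ge1$ be nondecreasing. If the series
\begin{equation}\label{eq:test}
\sum_{n\ge2}\frac{f(n)^6}{n\log^4n}
\end{equation}
converges, then with probability $1$ there is a bounded strictly convex curve $\gamma$ with $|\gamma\cap M_q|\ge f(q)$ for all large prime powers $q$. If it diverges, then with probability $1$ there is no such curve.
\end{theorem}

For example, the rate $\sqrt{\log q}/(\log\log q)^c$ is attainable precisely when $c>1/6$. The proof of the divergence part also settles the conjecture with which \cite{GPRS} ends. Here and above, ``with probability $1$'' means outside a measurable null set.

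\begin{theorem}\label{tm:jarnik}
Let $\Pi_1,\Pi_2,\dots$ be planar Poisson processes whose intensities satisfy $\inf_d W_d/d>0$. With probability $1$, every bounded convex curve $\gamma$ has $|\gamma\cap\Pi_d|=o(W_d^{1/3})$. In particular, $|\gamma\cap M_d|=o(d^{2/3})$.
\end{theorem}

We take two ideas from \cite{GPRS}: it is enough to treat prime powers, and these are sparse enough for the curve to be bent through new points at a summable cost. The new difficulty is to find, for \emph{each} prime power $q$, points of denominator $q$ within about $q^{-2}\sqrt{\log q}$ of a curve that has already been bent many times. Results on rational points near curves such as \cite{BDV,H} average over the denominator and do not give this.

We therefore shake the curve at random between the bends, and follow the number of nearby points from one scale to the next. The comparison of scales uses Roth's orthogonality argument \cite{R}, now known as the high-low method \cite{GSW,CPZ}. As in \cite{E}, we attach a three-dimensional lattice to each short arc. One random arc serves a fixed proportion of the denominators, and the remaining ones are passed to further arcs.

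\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The distance from a point to a graph is always measured vertically. For a prime power $q$ put
$$
P_q=\{(a/q,b/q):a,b\in\Z,\ \gcd(a,q)=1\}.
$$
These sets are disjoint, and $P_q\subset\frac1n\Z^2$ when $q\mid n$. Let $\calQ_j$ be the set of prime powers in $[2^j,2^{j+1})$, so that $|\calQ_j|\asymp2^j/j$.

Until the end of Section~\ref{sec:construction}, $t$ is a large integer and
$$
J=2^t,\qquad Q=2^j\ \text{ with }J\le j<2J,\qquad \calA\subset\calQ_j,\qquad P_\calA=\bigcup_{q\in\calA}P_q .
$$
We write $a\lessapprox b$ if $a\le J^Cb$ for large $t$, with an absolute constant $C$. The symbol $o(\cdot)$ refers to $t\to\infty$. Note that every fixed power of $J$ is $Q^{o(1)}$.

On an interval $I=[x_I,x_I+h)$ we use the local abscissa $X=(x-x_I)/h$. The \emph{window} $I^*\subset I$ is given by $1/5\le X\le2/5$. Let $\psi(X)=X^3(1-X)^3$ on $[0,1]$, and $\psi=0$ elsewhere. To \emph{pin} a point $(x,y)$ with $x\in I^*$ to a function $F$ is to add to $F$ the multiple of $\psi(X)$ that makes its graph pass through the point. This is a $C^2$ change supported in $I$, and it alters $F''$ by $O(|y-F(x)|/h^2)$.

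\begin{lemma}\label{lm:indep}
Fix a function $F$ and $\Delta>0$, and let $(\alpha,\beta)$ be uniform in a translate of $[0,1]^2$. For a reduced fraction $x=a/q$, count the points of $P_q$ with abscissa $x$ and ordinate within $\Delta$ of $F(x)+\alpha+\beta x$. This count has mean $2q\Delta$ and variance at most $2q\Delta$. The counts for two different fractions are independent.
\end{lemma}

\begin{proof}
The count is a function of $q\alpha+a\beta$ modulo $1$. It has mean $2q\Delta$ and takes at most two values, which are consecutive integers. This gives the variance bound. If $a/q\ne a'/q'$, the map $(\alpha,\beta)\mapsto(q\alpha+a\beta,q'\alpha+a'\beta)$ is a surjective endomorphism of $\R^2/\Z^2$, so it preserves the uniform measure.
\end{proof}

\section{Results about rational points near a line}

Let $F\in C^2[0,1]$ satisfy $1\le F''\le3$. Let $B=[x_B,x_B+H)\subset[0,1]$, with $QH\ge1$, and let $\ell_B$ be the tangent to $F$ at $x_B$. The \emph{coordinates of $B$} are
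$$
X=\frac{x-x_B}{H},\qquad Y=\frac{y-\ell_B(x)}{H^2}.
$$
The \emph{box} of $B$ is the set $0\le X<1$, $|Y|\le30$. The \emph{local distance} between two of its points is $\max(|X-X'|,|Y-Y'|)$. A line $Y=\alpha+\beta X$ is \emph{close to $B$} if $|\alpha|,|\beta|\le10$. We let $n_B$ be the largest number of points that a single $P_q$, $q\in\calA$, has in the box.

Let $\Gamma_B$ be the image of $\Z^3$ under the linear map of determinant $1$
$$
(q,a,b)\mapsto\Big(Hq,\ a-qx_B,\ \frac{b-qF(x_B)-(a-qx_B)F'(x_B)}{H}\Big).
$$
A point $(a/q,b/q)\in P_q$ corresponds to the primitive vector $Hq\,(1,X,Y)\in\Gamma_B$.

\begin{defn}
The interval $B$ is \emph{regular} if every nonzero vector of $\Gamma_B$ is longer than $J^{-3}$.
\end{defn}

In that case, by Minkowski's second theorem, $\Gamma_B$ has a basis of vectors of length $O(J^6)$.

\begin{lemma}\label{lm:count}
(i) Let $B$ be regular and $L=QH$. Its box contains $\lessapprox L^3$ points of $P_\calA$. For every $r>0$, it contains $\lessapprox L^6r^2$ pairs of distinct points of $P_\calA$ at local distance at most $r$.

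(ii) For any family of disjoint intervals $B$ of length $H$, we have $\sum_B(n_B-1)_+\lesssim Q^2H^2$.
\end{lemma}

\begin{proof}
(i) Write $\Gamma_B=\Theta\Z^3$ with $\|\Theta\|,\|\Theta^{-1}\|\lessapprox1$. Under $\Theta^{-1}$ the points become primitive vectors $m\in\Z^3$ with $L\lessapprox|m|\lessapprox L$. This proves the first bound.

A pair at local distance at most $r$ satisfies $0<|m\times m'|\le R$, where $R\lessapprox L^2r$. Write $m\times m'=du$ with $d\ge1$ and $u$ primitive. The lattice $u^\perp\cap\Z^3$ has covolume $|u|$ and contains the independent vectors $m,m'$. Hence, given $u$, there are $\lessapprox L^2/|u|$ choices of $m$. Given $m$ and $du$, the vector $m'$ is determined modulo $\Z m$, which leaves $\lessapprox1$ choices. The number of pairs is therefore
$$
\lessapprox\sum_{d\ge1}\ \sum_{0<|u|\le R/d}\frac{L^2}{|u|}\lesssim L^2R^2\lessapprox L^6r^2 .
$$

(ii) There are at most $1/H$ intervals. If $120QH^2\ge1/2$, the trivial bound $n_B\lesssim QH\cdot QH^2$ suffices. Otherwise the points of $P_q$ in a box have distinct abscissae. Subtracting the leftmost from the others, we see that $n_B-1$ is at most the number of integers $1\le a\le2QH$ for which $aF'(x_B)$ is within $120QH^2$ of an integer.

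The slopes $F'(x_B)$ are $H$-separated and lie in an interval of length $3$. For a given $a$, the condition confines them to $O(a)$ intervals of length $O(QH^2/a)$. So it holds for $O(QH)$ intervals $B$. Now sum over $a$.
\end{proof}

For an interval $I$, a line $\ell$ and real weights $|c_q|\le1$, put
$$
T^q_\Delta(I,\ell)=\frac1{2\Delta}\big|\{(x,y)\in P_q:\ x\in I,\ |y-\ell(x)|\le\Delta\}\big|,\qquad T^c_\Delta=\sum_{q\in\calA}c_qT^q_\Delta .
$$
The next lemma is a high-low inequality (compare \cite[Theorem 3.1]{CPZ}). It says that for most lines these counts depend little on $\Delta$.

\begin{lemma}\label{lm:highlow}
Let $B$ be regular, let $I$ run over disjoint subintervals of $B$, and let $0<\Delta\le\Delta'\le H^2$. Then, integrating over the lines $\ell$ close to $B$,
$$
\sum_I\iint\big|T^c_\Delta(I,\ell)-T^c_{\Delta'}(I,\ell)\big|^2\,d\alpha\,d\beta\ \lessapprox\ \frac{Q^3H+Q^6\Delta'^2}{\Delta}.
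$$
\end{lemma}

\begin{proof}
Put $\rho=\Delta/H^2$, $\rho'=\Delta'/H^2$ and $g=\frac1{2\rho}1_{[-\rho,\rho]}-\frac1{2\rho'}1_{[-\rho',\rho']}$. The difference under the integral is $H^{-2}\sum c_q\,g(Y-\alpha-\beta X)$, summed over the points of $P_\calA$ in the box with abscissa in $I$.

Fix a smooth function $\omega\ge1_{[-10,10]}$ supported in $[-11,11]$. Extend the integral of this last expression to all $(\alpha,\beta)$, with weight $\omega(\beta)$, and expand the square. A pair of points at local distance $r$ contributes at most $H^{-4}|\mathcal K|$, where
$$
\mathcal K=\int\omega(\beta)\,(g*g)\big(Y-Y'-\beta(X-X')\big)\,d\beta .
$$
We always have $|\mathcal K|\lesssim1/\rho$. If $r\ge4\rho'$, then $\mathcal K=0$ unless $|X-X'|\ge r/22$. In that case
$$
|\mathcal K|=\frac1{|X-X'|}\left|\int\omega\Big(\frac{Y-Y'-u}{X-X'}\Big)(g*g)(u)\,du\right|\lesssim\frac{\rho'^2}{r^3}
$$
by Taylor's formula. Indeed, $g*g$ is even, has integral $0$ and $L^1$ norm at most $4$, and is supported in $[-2\rho',2\rho']$.

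By Lemma~\ref{lm:count}(i), the pairs with $r<4\rho'$, including the diagonal, have $\sum|\mathcal K|\lessapprox(L^3+L^6\rho'^2)/\rho$. Summing over dyadic ranges of $r$, the other pairs have $\sum|\mathcal K|\lessapprox L^6\rho'\le L^6\rho'^2/\rho$. Multiplying by $H^{-4}$ gives the lemma.
\end{proof}

\section{A construction of some random convex curves}\label{sec:construction}

We now deform the parabola $y=x^2$ over one short interval $U\subset[0,1]$. Put
$$
K=J^A,\qquad\eta=J^{-1/2},\qquad\lambda\asymp J^{1/2}t^{-1/8},\qquad H_0=|U|\asymp t^{-7/2},
$$
where $\lambda$ and $H_0$ are powers of $2$ and $A\ge100$ is an integer. The exponents hidden in $\lessapprox$ never depend on $A$. We may thus fix $A$ so large that each of the finitely many estimates below of the form $a\lessapprox K^{-1/4}b$ implies $a=o(b)$.

Fix a residue class modulo $At$. For some of the indices $j\in[J,2J)$ in this class, let sets $\calA_j\subset\calQ_j$ be given, with
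\begin{equation}\label{eq:dense}
|\calA_j|\ge2^jJ^{-50}.
\end{equation}
Choose a power of two $H_1\in(H_0/K^2,H_0/K]$, and put $H_{k+1}=H_k/K$ for $k\ge1$, so that each $\lambda2^{-j}$ with $j$ in our class equals some $H_k$. Only levels $k\le J/t$ are needed. The \emph{cells of level $k$} are the intervals of the partition of $U$ into equal parts of length $H_k$. Those inside a given cell of level $k-1$ are its \emph{children}.

Start with $F_0(x)=x^2$ and call $U$ \emph{live}. It is regular, because nonzero vectors of $\Gamma_U$ have length at least $H_0$. Step $k\ge1$, in which we write $H=H_{k-1}$ and $h=H_k$, has three parts.

\begin{enumerate}
\item \emph{Shaking.} Let $B$ be a live cell of level $k-1$. Let $X_B\in[1/5,2/5]$ be the local abscissa of the point pinned in $B$ at step $k-1$, or $X_B=1/5$ if there is none. Put $\theta_B(X)=\psi(X)(X-X_B)$. On each such $B$ add to $F_{k-1}$ the function
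$$
\eta H^2\,\theta_B(X)\,(\xi_B+\zeta_BX),
$$
where all the $\xi_B,\zeta_B$ are independent and uniform in $[-1,1]$. Call the result $G_k$.

\item \emph{Pinning.} Suppose that $h=\lambda2^{-j}$ and that $\calA=\calA_j$ is given. A \emph{working cell} is a child of a live cell that lies in its part $1/2\le X<3/4$. A \emph{candidate} of a working cell $I$ is a point $(x,y)\in P_\calA$ with $x\in I^*$ and $|y-F_{k-1}(x)|\le10^{-4}\eta H^2$. A candidate is a \emph{hit} if
$$
|y-G_k(x)|\le\delta:=\eta h^2 .
$$
In each working cell that has a hit, pin the leftmost hit. Call the result $F_k$. At all other levels put $F_k=G_k$.

\item \emph{Discarding.} A child $I$ of a live cell $B$ is \emph{clear} if $|\theta_B|\ge J^{-3}$ on $I$. It is \emph{live} if it is clear, regular with respect to $F_k$, and satisfies $|F_k''-2|\le t^{-1/4}$ on $I$.
\end{enumerate}

A step changes the second derivative by $O(\eta)$, and only inside live cells. Hence
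\begin{equation}\label{eq:curv}
|F_k''-2|,\ |G_k''-2|\le2t^{-1/4}\quad\text{everywhere.}
\end{equation}
A pinned point stays on the graph: the next step does not move it, and the child containing it is not clear. The tangent $\ell_I$ of a cell $I$ of level $k$ is the same for $G_k$, for $F_k$ and for all later functions.

Let $\calF_k$ be the $\sigma$-algebra of the first $k$ steps. We denote conditioning on it by $\E_k$, $\Prob_k$ and $\Var_k$. Given $\calF_k$, the construction proceeds independently in different cells of level $k$.

Let $I$ be a clear child of $B$, of level $k$, whose left endpoint is at $X=s$. Being clear is $\calF_{k-1}$-measurable. In the coordinates of $B$, write $\ell_I$ as $Y=\Phi+\Phi'(X-s)$. Given $\calF_{k-1}$, the pair $(\Phi,\Phi')$ is an affine function of $(\xi_B,\zeta_B)$ with Jacobian $\eta^2\theta_B(s)^2\ge J^{-7}$. Thus
\begin{equation}\label{eq:density}
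|\Phi|,|\Phi'|\le3,\quad\text{and given $\calF_{k-1}$ the pair $(\Phi,\Phi')$ has density at most $J^7$.}
\end{equation}

We first check that little is discarded.

\begin{lemma}\label{lm:live}
At every level, the expected total length of the live cells is at least $|U|/2$.
\end{lemma}

\begin{proof}
We treat the three reasons for discarding a cell in turn.

The set $\{|\theta_B|<J^{-3}\}$ is covered by three intervals of length $O(1/J)$. So a proportion $O(1/J)$ of the children of a live cell are not clear.

Next let $I$ be a clear child of $B$ as above, and put $\kappa=|B|/|I|\ge K$ and $\sigma=J^{-3}$. The lattice $\Gamma_I$ is the image of $\Gamma_B$ under
$$
v=(v_0,v_1,v_2)\mapsto\Big(v_0/\kappa,\ v_1-sv_0,\ \kappa\big(v_2-\Phi v_0-\Phi'(v_1-sv_0)\big)\Big).
$$
Suppose that a nonzero $v\in\Gamma_B$ has an image of length at most $\sigma$. Since $|v|>\sigma$, this forces
$$
|v|\asymp|(v_0,v_1-sv_0)|\lesssim\sigma\kappa .
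$$
For a fixed $v$, only a proportion $O(\sigma/|v|)$ of the children can be concerned. This is trivial if $|v_0|<\sigma$. Otherwise $|v_0|\asymp|v|$, and it follows from $|v_1-sv_0|\le\sigma$. For each of these children, \eqref{eq:density} shows that the third coordinate is at most $\sigma$ in modulus with probability $O(J^7\sigma/(\kappa|v|))$. Also, $\Gamma_B$ has $O((R+J^6)^3)$ vectors of length at most $R$. So the expected proportion of children that are clear but not regular is
$$
\lesssim\frac{J^7\sigma^2}{\kappa}\sum_{\sigma<|v|\lesssim\sigma\kappa}|v|^{-2}\lesssim\frac{J^7\sigma^2}{\kappa}\,(\sigma\kappa+J^{24})\lesssim J^{-2}.
$$
Over $J/t$ levels, the first two reasons thus cost an expected length $O(|U|/t)$.

For the third reason, fix an outcome of the construction. Let $p_i$ be the total change made by pinning in, and then shaking, the cells of level $i$. The function $p_i''$ has mean zero on each of these cells, is $O(\eta)$, and has Lipschitz constant $O(\eta/H_i)$. Let $d_i$ be obtained by averaging $p_i''$ over each cell of level $i+1$. As functions of $x\in U$, the $d_i$ are martingale differences of size $O(\eta)$, and
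$$
F_k''-2=\sum_{i<k}d_i+O(\eta+k\eta/K)=\sum_{i<k}d_i+O(\eta).
$$
If a cell of level $k$ violates the condition on $F_k''$, then $|\sum_{i<k}d_i|>t^{-1/4}/2$ on the whole cell. By the Kolmogorov--Doob inequality, all such cells together have length $\lesssim t^{1/2}\eta^2(J/t)|U|=t^{-1/2}|U|$.
\end{proof}

Pinning distorts the distribution of the curve. The next lemma bounds the distortion by a factor $J^8$ per level, whereas Lemma~\ref{lm:highlow} will gain a power of $K$ per level.

\begin{defn}
Let $B$ be a cell of level $k$, and let $m$ be a random line defined on an event on which $B$ is live. We call $m$ \emph{$\Lambda$-diffuse in $B$} if it is always close to $B$ and, given $\calF_k$, the sub-probability law of its coefficients $(\alpha,\beta)$ has density at most $\Lambda$.
\end{defn}

Terms involving an undefined line are understood to be zero. By \eqref{eq:density}, the tangent $\ell_I$, considered on the event that $I$ is clear, is $J^7$-diffuse in the parent of $I$.

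\begin{lemma}\label{lm:diffuse}
(i) A line that is $\Lambda$-diffuse in a cell is $J^8\Lambda$-diffuse in its parent.

(ii) For each cell $I$ of level $k$, let $I'\subset I$ be a fixed interval and let $m_I$ be $J^7$-diffuse in the parent of $I$. Let $h=H_k\ge1/Q$, let $i<k$, and let the weights $c_q$ be $\calF_i$-measurable. Then for $0<\Delta\le\Delta'\le H_i^2$,
$$
\E\sum_I\big|T^c_\Delta(I',m_I)-T^c_{\Delta'}(I',m_I)\big|^2\lessapprox J^{8(k-i)}\,hQ^6\Big(\frac1{Q^3h\Delta}+\frac{\Delta'^2}{\Delta hH_i}\Big).
$$
\end{lemma}

\begin{proof}
(i) Let the cell be $I$, of level $k$, with parent $B$, and put $\kappa=|B|/|I|$. In the coordinates of $B$, the lines close to $I$ are
$$
Y=\Phi+\alpha\kappa^{-2}+(\Phi'+\beta\kappa^{-1})(X-s),\qquad|\alpha|,|\beta|\le10 .
$$
They are all close to $B$. Let $\Omega$ be the set of their coefficient pairs in the coordinates of $B$. Given $\calF_k$, our line has these coefficients in a set $E$ with probability at most $\Lambda\kappa^3|E\cap\Omega|$. A fixed pair belongs to $\Omega$ only if $(\Phi,\Phi')$ lies in a certain rectangle of area $400\kappa^{-3}$. By \eqref{eq:density} and Fubini's theorem, the probability given $\calF_{k-1}$ is at most $400J^7\Lambda|E|$.

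(ii) By (i), $m_I$ is $J^{8(k-i)}$-diffuse in the cell of level $i$ that contains $I$. Condition on $\calF_i$ and apply Lemma~\ref{lm:highlow} in each of the at most $1/H_i$ live cells of level $i$.
\end{proof}

In the next three lemmas we fix one of the given sets $\calA=\calA_j$, and let $k$ be the level with $H_k=\lambda/Q$. We show that the points near the curve are evenly spread, first among the denominators and then among the cells. Put
$$
\Delta_l=K^{1/2}H_l^2,\qquad Z_q(l)=\sum_{I\text{ clear, of level }l}T^q_{\Delta_l}(I,\ell_I).
$$

\begin{lemma}\label{lm:denominators}
For an absolute constant $C$, we have $\E\sum_{q\in\calA}\big(Z_q(k)-CQ^2|U|\big)_+\lessapprox Q^3K^{-1/4}$.
\end{lemma}

\begin{proof}
Let $l_0$ be the last level with $\Delta_{l_0}\ge1/Q$. For large $t$ we have $5\le l_0<k$. Counting points on each vertical line gives $Z_q(l_0)\lesssim Q^2|U|$.

Let $l_0<l\le k$. Put $h=H_l$, $\Delta=\Delta_l$, $\Delta'=\Delta_{l-1}-3H_{l-1}^2$, and
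$$
D_q=\sum_{I\text{ clear, of level }l}\big(T^q_\Delta(I,\ell_I)-T^q_{\Delta'}(I,\ell_I)\big).
$$
The parent $B$ of a clear cell $I$ is clear, and $|\ell_I-\ell_B|\le3H_{l-1}^2$ on $I$. Hence
$$
Z_q(l)\le(1+4K^{-1/2})Z_q(l-1)+|D_q| .
$$
There are at most $J$ levels, so it suffices to prove that $\E\sum_q|D_q|\lessapprox Q^3K^{-1/4}$.

Take $i=l-5$, so that $H_i=K^5h$. Since $Qh\ge1$ and $\Delta'\le K^{5/2}h^2$, both fractions in Lemma~\ref{lm:diffuse}(ii) are at most $K^{-1/2}$. Use that lemma with $c_q=\operatorname{sign}\E_iD_q$, and apply the Cauchy--Schwarz inequality over the at most $1/h$ cells. This gives
$$
\E\sum_q|\E_iD_q|=\E\sum_qc_qD_q\lessapprox Q^3K^{-1/4}.
$$

It remains to bound $D_q-\E_iD_q$. Split $D_q$ into the contributions $D_{q,B}$ of the live cells $B$ of level $i$. They are independent given $\calF_i$, and $|D_{q,B}|\le n_B/\Delta$. The lines $\ell_I$ are $J^{40}$-diffuse in $B$. So each of the $\lessapprox Q^3H_i^3$ points in the box of $B$ contributes $\lessapprox H_i^{-2}$ to $\E_i\sum_q|D_{q,B}|$. By Lemma~\ref{lm:count}(ii),
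$$
\sum_q\Var_iD_q\lessapprox\frac{Q^3H_i}{\Delta}\sum_Bn_B\lesssim Q^5\Big(\frac1{Q^2\Delta}+\frac{H_i^3}{\Delta}\Big)\lesssim Q^5K^{-1/2}.
$$
The last step uses $H_i^3/\Delta\le K^{15}h$ and $h\le Q^{-1/2}$. Since $|\calA|\le Q$, the Cauchy--Schwarz inequality gives $\E\sum_q|D_q-\E_iD_q|\lessapprox Q^3K^{-1/4}$.
\end{proof}

From now on $h=H_k=\lambda/Q$, $H=Kh$ and $\Delta=K^{1/2}h^2$. Let $(u,v)$ be an auxiliary random point, independent of the construction and uniform in
$$
\calR=[-\eta H^2,\eta H^2]\times[-\eta H,\eta H].
$$
For a cell $I$ of level $k$ with live parent, let $\tau_I$ be the tangent to $F_{k-1}$ at $x_I$. The line
$$
m_I(x)=\tau_I(x)+u+v(x-x_I)
$$
is $J^7$-diffuse in the parent. Put
$$
T(I)=\sum_{q\in\calA}T^q_\Delta(I^*,m_I),\qquad\mu_I=\sum_{q\in\calA}q\,\big|\{a:\ \gcd(a,q)=1,\ a/q\in I^*\}\big| .
$$
As $Qh\to\infty$ and each $q$ is a prime power, $\mu_I\asymp\mu:=|\calA|Q^2h$.

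\begin{lemma}\label{lm:cells}
Summing over the cells of level $k$ with live parent, $\E\sum_I(T(I)-\mu_I)^2\lessapprox hQ^6K^{-1/2}$.
\end{lemma}

\begin{proof}
Define $T_n(I)$ like $T(I)$, but with width $K^n\Delta$. Let $n_0=\lfloor k/3\rfloor$. For $0\le n<n_0$, apply Lemma~\ref{lm:diffuse}(ii) to the widths $K^n\Delta$ and $K^{n+1}\Delta$, with $i=k-2n-3\ge1$. Both fractions there are at most $K^{-n-1/2}$, so
$$
\E\sum_I(T_n(I)-T_{n+1}(I))^2\lessapprox(J^{16}/K)^n\,hQ^6K^{-1/2}.
$$

By Lemma~\ref{lm:diffuse}(i), $m_I$ is $J^{8k}$-diffuse in $U$. Its coefficients in the original coordinates $(x,y)$ are therefore bounded, and have density at most $J^{8k}H_0^{-3}$. For a line with coefficients uniform in a unit square, Lemma~\ref{lm:indep} shows that $T_{n_0}(I)$ would have mean $\mu_I$ and variance at most $\mu_I/(K^{n_0}\Delta)$. Hence
$$
\E\sum_I(T_{n_0}(I)-\mu_I)^2\lessapprox\frac{J^{8k}}{K^{n_0}}\cdot\frac{Q^3}{\Delta}\le hQ^6K^{-1/2}.
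$$
The triangle inequality in $L^2$ completes the proof.
\end{proof}

We can now count the pinned points. Put $\nu=\delta Q^2|U|=\eta\lambda^2|U|\asymp J^{1/2}t^{-15/4}$.

\begin{lemma}\label{lm:main}
For an absolute constant $c>0$, the expected number of $q\in\calA$ for which at least $c\nu$ points of $P_q$ are pinned is at least $c|\calA|$.
\end{lemma}

\begin{proof}
Put $S=\nu|\calA|=\delta\mu|U|/h$. By \eqref{eq:dense}, the quantities $S$, $Q$, $1/h$, $\delta Q^3$ and $\delta^2hQ^6$ agree up to bounded powers of $J$. The sparseness of the prime powers enters through
\begin{equation}\label{eq:sparse}
\delta\mu=\eta\lambda^3|\calA|/Q\lesssim t^{-3/8}.
\end{equation}
Over a working cell we have $1/2000\le\theta_B\le1$, so working cells are clear. There, $\xi_B+\zeta_BX$ has density $1/2$ on $[-1/4,1/4]$. Hence every candidate $(x,y)$ satisfies
\begin{equation}\label{eq:one}
\Prob_{k-1}\big(|y-G_k(x)|\le r\big)\asymp\frac{r}{\eta H^2}\qquad(0<r\le\Delta).
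\end{equation}

\emph{There are many hits.} Let $I$ be a working cell. If $|u|\le10^{-5}\eta H^2$ and $|v|\le\eta H$, every point counted by $T(I)$ is a candidate. So for each $v$, the number of candidates is at least the integral of $T(I)$ over this range of $u$. Average over $v$ and use \eqref{eq:one}. The conditional expectation of the number of hits in $I$ is then
$$
\gtrsim\delta\big(\mu_I-10^5\,\E_{k-1}|T(I)-\mu_I|\big).
$$
By Lemma~\ref{lm:live}, the expected number of working cells is at least $|U|/(8h)$. By Lemma~\ref{lm:cells}, $\delta\,\E\sum_I|T(I)-\mu_I|\lessapprox\delta Q^3K^{-1/4}$. So the expected number of hits is $\gtrsim S$.

\emph{Few hits share a cell.} Consider distinct candidates $(x,y)$, $(x',y')$ of the same cell $I\subset B$ that are simultaneously hits for some value of $(\xi_B,\zeta_B)$. Put $d=|x-x'|$. The map $(\xi_B,\zeta_B)\mapsto(G_k(x),G_k(x'))$ has Jacobian $\asymp\eta^2H^3d$, so
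\begin{equation}\label{eq:two}
\Prob_{k-1}(\text{both are hits})\lesssim\frac{\delta^2}{\eta^2H^3d}.
\end{equation}

Suppose first that $d\ge10\Delta/(\eta H)$. We have $|(G_k-F_{k-1})'|\le\eta H/2$, so the heights of the two points above $\tau_I$ differ by at most $\eta Hd/2+\Delta$. The pairs $(u,v)\in\R^2$ for which both points are within $\Delta$ of $m_I$ form a parallelogram of area $4\Delta^2/d$. On it $|v|\le\eta H/2+3\Delta/d\le\eta H$, and then $|u|\le\eta H^2$ because the points are candidates. So the parallelogram lies in $\calR$. Summing over such pairs in $I$,
$$
\sum\frac1d\le\iint_\calR T(I)^2\,du\,dv=4\eta^2H^3\,\E_{k-1}T(I)^2 .
$$
By \eqref{eq:two}, Lemma~\ref{lm:cells} and \eqref{eq:sparse}, the expected number of such pairs of hits is
$$
\lesssim\delta^2\,\E\sum_IT(I)^2\lesssim\delta\mu\,S+o(S)=o(S).
$$

Now suppose that $d<10\Delta/(\eta H)$. Put $\rho=\delta/H^2=\eta K^{-2}$. The local distance $r$ of the pair in $B$ satisfies $r\lesssim d/H+\rho\lessapprox K^{-3/2}$. By \eqref{eq:one} and \eqref{eq:two}, both points are hits with probability $\lessapprox\min(\rho,\rho^2H/d)\lesssim\rho^2/r$. Sum over dyadic ranges of $r$, using Lemma~\ref{lm:count}(i) with $L=\lambda K$. The expected number of these pairs in $B$ is $\lessapprox\rho^2L^6K^{-3/2}\lessapprox K^{1/2}$. The total over all $B$ is $\lessapprox K^{-1/2}/h$, hence $o(S)$.

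A hit that is alone in its cell is pinned. So the expected number of pinned points of $P_\calA$ is at least $c_1S$, with $c_1>0$ absolute.

\emph{The hits are spread among the denominators.} Let $N_q$ be the number of hits in $P_q$. On a working cell $|G_k-\ell_I|\le\Delta/2$. Comparing \eqref{eq:one} for $r=\delta$ and $r=\Delta/2$, we get $\E_{k-1}N_q\lesssim\delta\,\E_{k-1}Z_q(k)$. By Lemma~\ref{lm:denominators} and Jensen's inequality,
$$
\E\sum_q(\E_{k-1}N_q-C_1\nu)_+=o(S)
$$
for an absolute constant $C_1$. The live cells $B$ of level $k-1$ contribute independently to $N_q$, and each contributes at most $n_B$. By both parts of Lemma~\ref{lm:count},
$$
\sum_q\Var_{k-1}N_q-\sum_q\E_{k-1}N_q\lessapprox L^3\sum_B(n_B-1)_+\lessapprox K^5 .
$$
Hence $\E\sum_q|N_q-\E_{k-1}N_q|\lesssim(|\calA|S)^{1/2}=o(S)$, and so $\E\sum_q(N_q-C_1\nu)_+=o(S)$.

Let $N_q^*\le N_q$ be the number of pinned points in $P_q$. We have shown that
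$$
\E\sum_q\min(N_q^*,C_1\nu)\ge c_1S-o(S)\ge\tfrac12c_1\nu|\calA| .
$$
So the expected number of $q$ with $N_q^*\ge c_1\nu/4$ is at least $c_1|\calA|/(4C_1)$.
\end{proof}

Sets that are too small for \eqref{eq:dense} need only one shake.

\begin{lemma}\label{lm:sparse}
Let $|\calA|\le QJ^{-50}$, and let $V\subset[0,1]$ be an interval of length $J^{-3}$. There is a $C^2$ function $\phi$ supported in $V$, with $|\phi''|\lesssim1/J$, such that the graph of $x^2+\phi$ contains at least $J$ points of $P_q$ for at least half of the $q\in\calA$.
\end{lemma}

\begin{proof}
Choose $(\alpha,\beta)$ uniformly subject to $|\alpha+\beta x_V|\le J^{-7}$ and $|\beta|\le J^{-4}$. Multiply $\alpha+\beta x$ by a smooth cutoff supported in $V$ and equal to $1$ on its middle half, and add the product to $x^2$. This changes the second derivative by $O(1/J)$. In this proof, a hit is a point of $P_\calA$ over the middle half of $V$ that is within $J^{16}/Q^2$ of the new graph. Distinct hits have distinct abscissae. Put $h'=J^9/Q$.

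Fix $q\in\calA$, and suppose for a moment that $(\alpha,\beta)$ is uniform in $[-1/2,1/2]^2$. By Lemma~\ref{lm:indep}, the number of hits in $P_q$ has mean $\asymp J^{13}$, and it is less than $J$ with probability $O(J^{-13})$. By the same lemma, the probability that some hit in $P_q$ has another hit within horizontal distance $h'$ is
$$
\lesssim J^{13}\cdot|\calA|\,Qh'\cdot J^{16}/Q\le J^{-12}.
$$
Under the actual law of $(\alpha,\beta)$ these probabilities are at most $J^{11}$ times larger.

So for some $(\alpha,\beta)$, at least half of the $q$ have $J$ or more hits, each at horizontal distance more than $h'$ from all other hits. Pin every such hit $(x,y)$ in the interval $[x-h'/4,x+3h'/4)$. These intervals are disjoint and lie in $V$, and the second derivative changes by $O(J^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Fix a large $t$. Call $q\in\calQ_j$, $J\le j<2J$, \emph{served} once $c\nu$ points of $P_q$ lie on the curve. Let $\calA_j$ be the set of those $q\in\calQ_j$ that are not yet served.

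For each residue class modulo $At$, run the construction $R$ times. Each run uses a new interval $U$, and those current sets $\calA_j$ that still satisfy \eqref{eq:dense}. By Lemma~\ref{lm:main} and Markov's inequality, a given $\calA_j$ satisfies \eqref{eq:dense} at the end with probability at most $(1-c)^RJ^{50}$. This is less than $1/J$ for some $R=O(t)$. So we can fix an outcome in which none of the $J$ sets satisfies \eqref{eq:dense}. At most $2J$ applications of Lemma~\ref{lm:sparse} for each $j$, again on new intervals, serve the remaining $q$.

The intervals used for this $t$ have total length $O(t^2\cdot t^{-7/2}+J^2\cdot J^{-3})=O(t^{-3/2})$. If $t_0$ is large, the intervals for all $t\ge t_0$ can therefore be chosen disjoint in $[0,1]$. Let $F$ be $x^2$ plus all the perturbations. By \eqref{eq:curv} and Lemma~\ref{lm:sparse}, this sum converges in $C^2$, and $1\le F''\le3$.

Put $g(z)=\sqrt z/(\log z)^4$. Since $\log q\asymp J$ and $\nu\asymp J^{1/2}t^{-15/4}$, the graph $\gamma$ of $F$ satisfies $|\gamma\cap P_q|\ge2g(\log q)$ for all prime powers $q\ge q_0$. Finally, write $n$ as a product of powers $q$ of distinct primes. Since $g(z)/z$ is decreasing,
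$$
\Big|\gamma\cap\frac1n\Z^2\Big|\ge\sum_{q\ge q_0}2g(\log q)\ge\frac{2g(\log n)}{\log n}\big(\log n-O(1)\big)\ge g(\log n)
$$
for all large $n$.
\end{proof}

\section{The exact rate for Poisson lattices}

For Poisson lattices no shaking is needed. We use only that $q^2/2\le w_q\le q^2$. By monotonicity, \eqref{eq:test} converges if and only if $\sum_jf(2^j)^6/j^4$ does.

\begin{proof}[Proof of the convergence part of Theorem~\ref{tm:poisson}]
Put $f_j=\lceil f(2^{j+1})\rceil$. Then $\sum f_j^6/j^4<\infty$, and monotonicity gives $f_j^2/j\to0$. Let $h_j$ be the largest power of $2$ not exceeding $j/(C_0f_j2^j)$, where $C_0$ is so large that $h_j\sum_{i\le j}f_i|\calQ_i|\le1/4$. For large $j$ we have $h_{j+3}\le h_j/4$.

We treat the three residue classes of $j$ modulo $3$ on three separate unit intervals. On each we start from $F(x)=x^2$ and a large index $j_0$. In this proof we pin with the $C^1$ bump on $[0,1]$ whose second derivative is $1,-1,-1,1$ on the four quarters. It is at least $1/32$ on the middle half.

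At stage $j$, cut the interval into cells of length $h_j$. At the start of the stage, $F''$ is constant on each cell. A cell is \emph{free} if it contains no pinned point and $|F''-2|\le1/2$ on it. Take the $q\in\calQ_j$ in order. If the free cells have total length less than $1/4$, stop. Otherwise, over the middle half of each free cell, find the point of $M_q$ nearest to the graph. Pin the $f_j$ nearest of these points in their cells.

Given the past, the distances are independent exponential variables of rate $w_qh_j$, and there are at least $1/(4h_j)\ge2f_j$ of them. So the largest distance $D_q$ that we use is a sum of $f_j$ independent exponential variables of rates at least $w_q/8$. Consequently
$$
\E D_q^2\lesssim f_j^216^{-j},\qquad\Prob(D_q>z)\le2^{f_j}e^{-w_qz/16}.
$$
Let $d_j$ be the change of $F''$ at stage $j$. Then
$$
\E\|d_j\|_2^2\lesssim f_j|\calQ_j|\,h_j\cdot f_j^216^{-j}h_j^{-4}\lesssim f_j^6/j^4 .
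$$
Hence, with probability tending to $1$ as $j_0\to\infty$, we have $\sum_j\|d_j\|_2^2\le1/8$, and $D_q\lesssim j4^{-j}$ for all $j$ and all $q\in\calQ_j$. Assume this.

As functions of $x$, the $d_j$ are martingale differences. So the set on which some partial sum exceeds $1/2$ in modulus has length at most $1/2$. The cells containing pinned points have total length at most $1/4$. Thus the process never stops. Moreover $|d_j|\lesssim f_j^2/j$, so $1\le F''\le3$ at all times if $j_0$ is large. The functions converge uniformly to a strictly convex function whose graph contains all the pinned points. Since $j_0$ is arbitrary, the required curve exists with probability $1$.
\end{proof}

For the upper bounds we cover all convex curves by few thin sets. Let $\calC$ be the class of convex $1$-Lipschitz functions $F$ on $[-1,1]$ with $|F(0)|\le1$. Below, $N$ runs over the powers of $2$. The numbers $\e_N^2$ in the next lemma play the part that the loss of generalized affine length plays in \cite{P1,GPRS}.

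\begin{lemma}\label{lm:cover}
One can attach to each $F\in\calC$ numbers $\e_N(F)\ge N^{-1/2}$, with $\sum_N\e_N(F)^2\lesssim1$, so that the following holds. For every $N$ and $\e\ge N^{-1/2}$ there are at most $C^N$ closed sets, each of area at most $C\e/N^2$, such that the graph of every $F\in\calC$ with $\e_N(F)\le\e$ lies in one of them.
\end{lemma}

\begin{proof}
Consider the Legendre transform $\Psi(\tau)=\max_{|x|\le1}(\tau x-F(x)-x^2/2)$. Its derivative is the maximizing $x$. It is nondecreasing and $1$-Lipschitz, and equals $\pm1$ for $\pm\tau\ge2$. So $g=\Psi''$ takes values in $[0,1]$ and is supported in $[-2,2]$. Define
$$
\e_N(F)^2=\frac1N+\int|\hat g(\xi)|^2\min\Big(\frac{|\xi|}N,\frac N{|\xi|}\Big)^2d\xi .
$$
The sum over $N$ is bounded, by Plancherel's theorem.

Suppose that $\e_N(F)\le\e$, and put $\rho=\e/N^2$. Splitting $\hat g$ at $|\xi|=N$, we write $\Psi=\Psi_1+\Psi_2$ with $\|\Psi_1'''\|_2\lesssim\e N$ and $\|\Psi_2'\|_2\lesssim\e/N$. For $|i|\le2N$, let $E_i$ be the uniform distance on $[i/N,(i+3)/N]$ from $\Psi$ to the polynomials of degree at most $2$. Then
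$$
E_i\lesssim\int_{i/N}^{(i+3)/N}\big(N^{-2}|\Psi_1'''|+|\Psi_2'|\big),\qquad\text{so}\qquad\sum_iE_i\lesssim N\rho .
$$
The \emph{code} of $F$ consists of the integers
$$
m_i=\lfloor E_i/\rho\rfloor+1,\qquad a_i=\lfloor\Psi(i/N)/\rho\rfloor,\qquad b_i=\lfloor N\Psi'(i/N)\rfloor,
$$
the last two for $-2N\le i\le2N+3$. We have $\sum m_i\lesssim N$. The $a_i$ are $O(N^{5/2})$, and their third differences are $O(m_i)$. The $b_i$ are nondecreasing and lie in $[-N,N]$. So there are at most $C^N$ codes.

Fix one function $F^0$, with transform $\Psi^0$, for each code that occurs. If $F$ has the same code, then $|\Psi-\Psi^0|\lesssim m_i\rho$ on $[i/N,(i+1)/N]$, by interpolation at three consecutive nodes. Given $x\in[-1,1]$, choose $\tau,\tau^0\in[-2,2]$ with $\Psi'(\tau)=(\Psi^0)'(\tau^0)=x$. By Legendre duality,
$$
(\Psi^0-\Psi)(\tau^0)\le F(x)-F^0(x)\le(\Psi^0-\Psi)(\tau).
$$
If $\tau$ or $\tau^0$ lies in $[i/N,(i+1)/N]$, then $b_i\le Nx\le b_i+2$. So the graph of $F$ lies in
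$$
\bigcup_i\big\{(x,y):\ |x|\le1,\ b_i\le Nx\le b_i+2,\ |y-F^0(x)|\le Cm_i\rho\big\}.
$$
This set depends only on the code, and has area $O(\rho)$.
\end{proof}

\begin{lemma}\label{lm:upper}
Let $\Pi_d$ be as in Theorem~\ref{tm:jarnik}. With probability $1$, every bounded convex curve $\gamma$ has a square-summable sequence $(\e_N)$ such that, for all large $d$ and all $N$,
$$
|\gamma\cap\Pi_d|\ge N\quad\Longrightarrow\quad N^3\le\e_NW_d .
$$
\end{lemma}

\begin{proof}
First consider graphs of functions in $\calC$. Put $\e=cN^3/W_d$, with a small absolute constant $c$. There are functions with $\e_N(F)\le\e$ only if $\e\ge N^{-1/2}$, and then $N\ge W_d^{2/7}$. The probability that one of the sets of Lemma~\ref{lm:cover} contains $N$ points of $\Pi_d$ is at most $C^N(CcN)^N/N!\le2^{-N}$. These bounds are summable over $d$ and $N\ge W_d^{2/7}$. By the Borel--Cantelli lemma, the claim holds almost surely for all $F\in\calC$, with $\e_N=\e_N(F)/c$.

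Apply this to the countably many images of the sequence $(\Pi_d)$ under a rotation by a multiple of $\pi/2$ and a contraction by an integer factor. After a suitable contraction, any bounded convex curve is covered by four rotated graphs from $\calC$. If the curve has $N\ge4$ points, one of the graphs has $N/4$. The claim follows by adding the four sequences, shifting the index and multiplying by a constant that depends on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:jarnik}]
For large $d$ with $|\gamma\cap\Pi_d|\ge W_d^{1/4}$, apply Lemma~\ref{lm:upper} to the largest $N\le|\gamma\cap\Pi_d|$, and use $\e_N\to0$. For the other $d$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of the divergence part of Theorem~\ref{tm:poisson}]
The sets $M_q$ are almost surely disjoint, and $\Pi_j=\bigcup_{q\in\calQ_j}M_q$ is a Poisson process of intensity $W_j\asymp8^j/j$. Consider an outcome for which this disjointness and the conclusion of Lemma~\ref{lm:upper} hold. Suppose that $|\gamma\cap M_q|\ge f(q)$ for all large prime powers $q$. Let $N_j$ be the largest power of $2$ not exceeding $f(2^j)|\calQ_j|$. For large $j$,
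$$
\e_{N_j}\ge N_j^3/W_j\gtrsim f(2^j)^3/j^2 .
$$
Since $f$ is nondecreasing, each power of $2$ occurs $O(1)$ times among the $N_j$. Hence $\sum_jf(2^j)^6/j^4$ converges, and so does \eqref{eq:test}.
\end{proof}

\section{Questions}

The best rate of growth for the true lattice remains undetermined. It lies between the rate of Theorem~\ref{tm:main} and the rate $\log n$ of \eqref{eq:petrov}. Theorem~\ref{tm:poisson} suggests that the first is nearer the truth, but its proof does not apply to $\Z^2$.

\begin{problem}
Does every bounded strictly convex curve satisfy $\liminf_{n\to\infty}|\gamma\cap\frac1n\Z^2|/\sqrt{\log n}=0$?
\end{problem}

Our construction changes the curvature at scale $h$ by a negative power of $\log(1/h)$, so it gives no H\"older bound for $F''$.

\begin{problem}
Can the curve in Problem~\ref{pr:main} be of class $C^3$, with nonvanishing curvature?
\end{problem}

\end{document}
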